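# Spectral Asymptotics for Multi-Parameter Commutators on Product Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the endpoint Schatten problem for multi-parameter commutators of singular integrals on $\mathbb R^{d_1}\times\dots\times\mathbb R^{d_k}$. If the largest dimension $d\ge2$ occurs $m$ times, the fastest possible decay of the singular values is $(n^{-1}\log^{m-1}n)^{1/d}$. It occurs exactly for symbols in a Sobolev–Besov space of dominating mixed smoothness, and for all such symbols we find the leading asymptotics. This extends the theorems of Connes–Sullivan–Teleman and Frank–Sukochev–Zanin to any number of parameters. The main tool is a Cwikel estimate for a multiplier whose superlevel sets have infinite measure.

**Keywords.** Multi-parameter commutator, quantized derivative, spectral asymptotics, Cwikel estimate

**MSC codes.** 47B10, 47B47, 42B20, 35P20

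## 1. Introduction

The singular values of a commutator $[T,M_b]$ measure the smoothness of $b$. This principle underlies both the theory of Hankel operators and Connes' quantized calculus. Its most delicate case is the endpoint, where a first-order Sobolev norm appears. For Euclidean spaces we refer to [JW, RS, CST, LMSZ, FSZ], for Heisenberg groups to [FLMSZ], for quantum tori and quantum Euclidean spaces to [SXZ, MSX, Ti], and for general singular integrals to [Hy]. All of these works concern one dilation parameter. Here we establish the endpoint theory for several parameters.

Let $\mu(n,A)$, $n\ge0$, be the singular values of an operator $A$. The ideals $\mathcal L_p$ and $\mathcal L_{p,\infty}$ are defined by $\sum\mu(n,A)^p<\infty$ and $\mu(n,A)=O(n^{-1/p})$, respectively. Let $d\ge2$, let $T$ be the sign of the Dirac operator on $\mathbb R^d$, and let $M_b$ be multiplication by $b$. Then $[T,M_b]$ is the *quantized derivative* of $b$.

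In 1982, Janson and Wolff [JW] proved that membership of $[T,M_b]$ in $\mathcal L_p$ is a Besov condition for $p>d$, and forces $b$ to be constant for $p\le d$. The work of Rochberg–Semmes [RS] and Connes–Sullivan–Teleman [CST] identified the endpoint:
$$[T,M_b]\in\mathcal L_{d,\infty}\iff\nabla b\in L_d(\mathbb R^d).\tag{1.1}$$
In 2017, Lord, McDonald, Sukochev and Zanin [LMSZ] gave another proof and a trace formula. In 2023, Frank, Sukochev and Zanin [FSZ] showed that $n\,\mu(n,[T,M_b])^d$ converges whenever $\nabla b\in L_d$.

On a product $\mathbb R^{\mathbf d}=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_k}$, the corresponding object is
$$C_b=[T_1,[T_2,\dots[T_k,M_b]\dots]],\tag{1.2}$$
where $T_j$ acts in the $j$-th group of variables; see [FS, LPPW]. When all $d_j=1$, these operators are sums of little Hankel operators and have no Janson–Wolff cut-off. Schatten estimates by product Besov norms, for such operators and for multi-parameter paraproducts, can be found in Pott–Smith [PS], Lacey–Li–Wick [LLW] and Li–Wang [LiW].

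When $k\ge2$ and some $d_j\ge2$, three questions have, to our knowledge, remained open. Which ideal replaces $\mathcal L_{d,\infty}$ in (1.1)? Which symbols correspond to it? Do the singular values have exact asymptotics? We answer all three.

### 1.1. Main results

Write $D=-i\nabla$. Let $T_j=\Omega_j(D_j)$, where $\Omega_j$ is smooth on $\mathbb R^{d_j}\setminus\{0\}$, homogeneous of degree $0$ and non-constant. We allow $\Omega_j$ to be matrix-valued, with different $j$ acting on different tensor factors. This includes Riesz transforms and signs of Dirac operators.

Let $\mathcal T$ be the linear span of the functions $u_1\otimes\dots\otimes u_k$ with $u_j\in C_c^\infty(\mathbb R^{d_j})$. For scalar $\Omega_j$ and test functions $u,v$, put
$$\Pi_j(u,v)=u\,\overline{T_j^*v}-(T_ju)\,\bar v .$$
This is a test function with integral zero. For any distribution $b$, we define (1.2) as the sesquilinear form on $\mathcal T$ given by
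$$\langle C_b(\otimes_j u_j),\otimes_j v_j\rangle=b\big(\Pi_1(u_1,v_1)\otimes\dots\otimes\Pi_k(u_k,v_k)\big).\tag{1.3}$$
For matrix symbols we use (1.3) entrywise. If the form is unbounded, all ideal norms of $C_b$ are infinite by convention.

Order the factors so that
$$d:=d_1=\dots=d_m>d_j\qquad(j>m),$$
and write $\mathbb R^{\mathbf d}=X\times Y$, where $X$ is the product of the first $m$ factors. For $\alpha=(\alpha_1,\dots,\alpha_m)$, let $\partial_\alpha$ differentiate once in the $\alpha_j$-th coordinate of each factor $j\le m$. For $h\in Y$, let $\delta_h$ be the product, over $j>m$, of the first differences with step $h_j$ in the $j$-th factor. Set
$$[b]_{m,p}^p=\sum_\alpha\int_Y\|\delta_h\partial_\alpha b\|_{L_p(\mathbb R^{\mathbf d})}^p\prod_{j>m}\frac{dh_j}{|h_j|^{2d_j}}.\tag{1.4}$$
If $m=k$, this is $\sum_\alpha\|\partial_\alpha b\|_p^p$. On the operator side, put
$$\psi_m(n)=\frac{\log^{m-1}(n+e)}{n+1},\qquad \|A\|_{p,m}=\sup_{n\ge0}\frac{\mu(n,A)}{\psi_m(n)^{1/p}}.$$

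Let $C^Y_\beta$ be the commutator on $Y$ formed from $T_{m+1},\dots,T_k$, with $C^Y_\beta=\beta$ if $m=k$. For $x\in X$ and $\omega\in\Sigma:=(\mathbb S^{d-1})^m$, define the operator-valued symbol
$$\sigma_b(x,\omega)=\sum_\alpha\partial_{\alpha_1}\Omega_1(\omega_1)\otimes\dots\otimes\partial_{\alpha_m}\Omega_m(\omega_m)\otimes C^Y_{\partial_\alpha b(x,\cdot)}.$$
We show in Section 6 that $b\mapsto\sigma_b\in L_d(X\times\Sigma;\mathcal L_d)$ extends by continuity from test functions to all $b$ with $[b]_{m,d}<\infty$.

**Theorem 1.1.** *Let $d\ge2$. For every distribution $b$ on $\mathbb R^{\mathbf d}$,*
$$\|C_b\|_{d,m}\asymp[b]_{m,d}.\tag{1.5}$$
*If these quantities are finite, then*
$$\lim_{n\to\infty}\frac{n\,\mu(n,C_b)^d}{\log^{m-1}n}=\frac{1}{(m-1)!\,d^m(2\pi)^{md}}\int_X\int_\Sigma\|\sigma_b(x,\omega)\|_d^d\,d\omega\,dx,\tag{1.6}$$
*and this limit is comparable to $[b]_{m,d}^d$. The implied constants depend only on $\Omega_1,\dots,\Omega_k$.*

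**Corollary 1.2.** *If $\mu(n,C_b)^d=o(n^{-1}\log^{m-1}n)$, then $C_b=0$. In particular, for $m\ge2$ the ideal $\mathcal L_{d,\infty}$ contains no non-zero $C_b$.*

**Remark 1.3.** Take the $T_j$ to be signs of Dirac operators. On $(\mathbb R^2)^k$, formula (1.6) becomes
$$\mu(n,C_b)^2\sim\frac{\log^{k-1}n}{(k-1)!\,(4\pi)^k\,n}\int|\nabla_1\cdots\nabla_kb|^2 .$$
On $\mathbb R^2\times\mathbb R$ there is no logarithm, and the coefficient is non-local:
$$\mu(n,C_b)^2\sim\frac1{4\pi^3n}\iiint\frac{|\nabla_xb(x,y)-\nabla_xb(x,y')|^2}{|y-y'|^2}\,dx\,dy\,dy'.$$

Our second result is the estimate behind Theorem 1.1, together with its asymptotic form. Here the dimensions $d_j\ge1$ are arbitrary. Let $v_\ell$ be the volume of the unit ball in $\mathbb R^\ell$, and put
$$J_p=\prod_{j=1}^k|D_j|^{-d_j/p},\qquad c_{\mathbf d}=\frac1{(k-1)!}\prod_{j=1}^k\frac{v_{d_j}}{(2\pi)^{d_j}}.$$

**Theorem 1.4.** *Let $2<p<\infty$, let $H$ be a separable Hilbert space, and let $F\in L_p(\mathbb R^{\mathbf d};\mathcal L_p(H))$. Then $\|M_FJ_p\|_{p,k}\le C_{p,\mathbf d}\|F\|_p$, and*
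$$\lim_{n\to\infty}\frac{n\,\mu(n,M_FJ_p)^p}{\log^{k-1}n}=c_{\mathbf d}\|F\|_p^p .$$

**Remark 1.5.** Let $q>1$, $H_0=\prod_j(-\Delta_j)^{d_j/(2q)}$ and $0\le V\in L_q(\mathbb R^{\mathbf d})$. Take $p=2q$ and $F=V^{1/2}$. By the Birman–Schwinger principle, the number of negative eigenvalues satisfies
$$N(H_0-V)\lesssim\|V\|_q^q\log^{k-1}(e+\|V\|_q),\qquad N(H_0-\lambda V)\sim c_{\mathbf d}\|V\|_q^q\,\lambda^q(q\log\lambda)^{k-1}$$
as $\lambda\to\infty$. This is a Cwikel–Lieb–Rozenblum inequality of optimal order, although the classical phase-space volume is infinite when $k\ge2$ and $V\neq0$.

Logarithmic Weyl laws are known for pure tensor products [KNN] and for elliptic bisingular operators on closed manifolds [Ba]. The difficulty here is to obtain a bound in the exact norm that appears in the limit. Cwikel's theorem [Cw] needs a multiplier in weak $L_p$, while for $k\ge2$ every superlevel set of $\prod|\xi_j|^{-d_j/p}$ has infinite measure.

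One may try to treat one variable at a time with operator-valued coefficients, in the manner of Laptev–Weidl [LaW] and Hundertmark [Hu]. However, the operator-valued Cwikel estimate has a strong Schatten class as input and a weak one as output, so it cannot be iterated. Lemma 4.2 replaces it by an inequality for Cesàro means, which can be.

Section 2 contains limit lemmas and a density result. Section 3 treats exponents above the endpoint, which accounts for the variables in $Y$. Section 4 proves the Cwikel estimate. Section 5 computes asymptotics for finite sums of tensor products, and Section 6 completes the proofs.

**Notation.** We write $p'=p/(p-1)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Spheres carry surface measure, which is counting measure on $\mathbb S^0$. The *Fourier kernel* of an operator is its integral kernel after conjugation by the Fourier transform. We let $\mathcal T_0$ be the set of products $w_1\otimes\dots\otimes w_k\in\mathcal T$ with $\int w_j=0$ for every $j$.

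## 2. Preliminaries

### 2.1. Singular values and ideals

Fix $1<p<\infty$ and $m\ge1$. We use the standard inequalities [BS2]
$$\mu(n+n',A+B)\le\mu(n,A)+\mu(n',B),\qquad\mu(n+n',AB)\le\mu(n,A)\mu(n',B).$$
The quasi-norm $\|\cdot\|_{p,m}$ is complete and dominates the operator norm.

The sums $\sum_{l\le n}\mu(l,A)$ are weakly lower semicontinuous norms, and $\sum_{l\le n}\psi_m(l)^{1/p}\le p'(n+1)\psi_m(n)^{1/p}$. Hence, for a finite complex measure $\varsigma$ and strongly continuous families of unitaries $U_s,V_s$,
$$\Big\|\int U_sAV_s\,d\varsigma(s)\Big\|_{p,m}\le p'\,\|\varsigma\|\,\|A\|_{p,m}.\tag{2.1}$$
The same holds in $\mathcal L_p$. The $T_j$ commute with translations, so in either norm
$$\|C_{b*\rho}\|\le p'\,\|\rho\|_1\|C_b\|,\qquad\rho\in C_c^\infty.\tag{2.2}$$

### 2.2. Limit lemmas

Let $\overline{\mathfrak c}_m(A)$ and $\underline{\mathfrak c}_m(A)$ be the upper and lower limits of $\mu(n,A)^p/\psi_m(n)$. We write $\mathfrak c_m(A)$ when they agree and are finite. They are also the upper and lower limits, as $\lambda\to\infty$, of
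$$\frac{\mathcal N(\lambda,A)}{\lambda\log^{m-1}\lambda},\qquad\mathcal N(\lambda,A)=\#\{n:\mu(n,A)^p>1/\lambda\}.$$
In particular, $\mathfrak c_m$ is additive on finite orthogonal sums.

The next lemma is the Birman–Solomyak perturbation principle [BS2, §11.6]; see [PT] for general weights.

**Lemma 2.1.** *The functional $\overline{\mathfrak c}_m^{\,1/(p+1)}$ is subadditive. If $\mathfrak c_m(A_i)$ exists for all $i$ and $\overline{\mathfrak c}_m(A-A_i)\to0$, then $\mathfrak c_m(A)=\lim_i\mathfrak c_m(A_i)$.*

*Proof.* Let $0<\theta<1$. Splitting $n$ into $n-\lfloor\theta n\rfloor$ and $\lfloor\theta n\rfloor$ gives
$$\overline{\mathfrak c}_m(A+B)^{1/p}\le(1-\theta)^{-1/p}\,\overline{\mathfrak c}_m(A)^{1/p}+\theta^{-1/p}\,\overline{\mathfrak c}_m(B)^{1/p}.$$
The same inequality holds with lower limits for $A+B$ and $A$. Minimizing over $\theta$, we see that adding $B$ changes each of $\overline{\mathfrak c}_m^{\,1/(p+1)}$ and $\underline{\mathfrak c}_m^{1/(p+1)}$ by at most $\overline{\mathfrak c}_m(B)^{1/(p+1)}$. Both assertions follow. ∎

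We also need a version of the tensor product asymptotics of [KNN].

**Lemma 2.2.** *Let $A_1,\dots,A_m\in\mathcal L_{p,\infty}$ and $E\in\mathcal L_p$. Then*
$$\overline{\mathfrak c}_m(A_1\otimes\dots\otimes A_m\otimes E)\le\frac{\|E\|_p^p}{(m-1)!}\prod_j\overline{\mathfrak c}_1(A_j).$$
*The reverse inequality holds for the lower limits.*

*Proof.* The singular values of $A=\otimes_jA_j$ are the products $\prod_j\mu(n_j-1,A_j)$ with $n_j\ge1$. The number of tuples with $n_1\cdots n_m\le\lambda$ is asymptotic to $\lambda\log^{m-1}\lambda/(m-1)!$. For fixed $N$, only $o(\lambda\log^{m-1}\lambda)$ of them have $\min_jn_j\le N$.

The sequence $n\mu(n-1,A_j)^p$ is bounded. For $n>N$ with $N$ large, it lies between $\underline{\mathfrak c}_1(A_j)-\varepsilon$ and $\overline{\mathfrak c}_1(A_j)+\varepsilon$. This proves the lemma when $E=1$ on $\mathbb C$.

In general, $\mathcal N(\lambda,A\otimes E)=\sum_l\mathcal N(\lambda\mu(l,E)^p,A)$. Since $\mathcal N(\lambda,A)\lesssim\lambda\log^{m-1}(e+\lambda)$ for all $\lambda>0$, Fatou's lemma applies in both directions. ∎

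### 2.3. Spaces of mixed smoothness

Formula (1.4) makes sense for every splitting $0\le m\le k$. By Fatou's lemma, $[b]_{m,p}$ is lower semicontinuous under convergence of distributions.

**Lemma 2.3.** *Let $1<p<\infty$ and $p>d_j$ for $j>m$. If $[b]_{m,p}<\infty$, there are $b_i\in\mathcal T$ such that $[b-b_i]_{m,p}\to0$ and $C_{b_i}\to C_b$ as forms on $\mathcal T$.*

*Proof.* Let $w\in\mathcal T_0$ and $w''=\otimes_{j>m}w_j$. Each $w_j$ is the divergence of a test vector field. Hence there are $W_\alpha\in C_c^\infty(X)$ with
$$b*w=\sum_\alpha\int_Yw''(-h)\,(\delta_h\partial_\alpha b)*_XW_\alpha\,dh .$$
This gives $\|b*w\|_p\le C_w[b]_{m,p}$. Derivatives of $w$ also belong to $\mathcal T_0$, so the same bound holds for every Sobolev norm of $b*w$. By Sobolev embedding, $|b(w)|\le C_w[b]_{m,p}$. In view of (1.3), convergence in the seminorm implies convergence of the forms.

Choose $\rho^j\in C_c^\infty(\mathbb R^{d_j})$ with integral one, and let $\rho^j_t$ be its $L_1$-normalized dilates. Put $w^\varepsilon=\otimes_j(\rho^j_\varepsilon-\rho^j_{1/\varepsilon})\in\mathcal T_0$. Convolution with $w^\varepsilon$ is uniformly bounded on $L_p$ and tends strongly to the identity as $\varepsilon\to0$. By dominated convergence, $[b-b*w^\varepsilon]_{m,p}\to0$.

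By the first paragraph, $b*w^\varepsilon$ lies in the Sobolev space $W_p^k$, in which $\mathcal T$ is dense. Finally,
$$\|\delta_h\partial_\alpha f\|_p\lesssim\|f\|_{W^k_p}\prod_{j>m}\min(1,|h_j|).$$
Since $p>d_j$ for $j>m$, this gives $[f]_{m,p}\lesssim\|f\|_{W_p^k}$. ∎

## 3. Commutator estimates above the endpoint

In this section we prove the product form of the Janson–Wolff theorem.

**Theorem 3.1.** *If $2\le p<\infty$ and $p>\max_jd_j$, then $\|C_b\|_p\asymp[b]_{0,p}$ for every distribution $b$.*

Each matrix entry of $C_b$ is a scalar commutator, and for at least one entry all the scalar multipliers are non-constant. We may therefore assume that the $\Omega_j$ are scalar.

We start with a factorization. A similar reduction, by double operator integrals, is used in [LMSZ].

**Lemma 3.2.** *Let $\Omega$ be smooth and homogeneous of degree $0$ on $\mathbb R^\ell\setminus\{0\}$, $\ell\ge1$. There are finite measures $\varsigma_i$ on $\mathbb R^{1+2\ell}$ and unimodular functions $U_s(\xi),V_s(\xi)$, smooth in $s$ and in $\xi\neq0$, such that*
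$$\Omega(\xi)-\Omega(\eta)=\sum_{i=1}^\ell\frac{\xi_i-\eta_i}{|\xi|^{1/2}|\eta|^{1/2}}\int U_s(\xi)V_s(\eta)\,d\varsigma_i(s).\tag{3.1}$$

*Proof.* Write $\xi=r\omega$ and $\eta=r'\omega'$ with unit vectors $\omega,\omega'$. Extending $\Omega$ smoothly from the sphere to $\mathbb R^\ell$, we get $\Omega(\omega)-\Omega(\omega')=G(\omega,\omega')\cdot(\omega-\omega')$ with $G\in C_c^\infty(\mathbb R^{2\ell};\mathbb C^\ell)$. Moreover,
$$\omega-\omega'=\frac{2(\xi-\eta)}{r+r'}-\frac{(\xi-\eta)\cdot(r\omega+r'\omega')}{(r+r')^2}(\omega+\omega').$$
Thus $\Omega(\xi)-\Omega(\eta)=(rr')^{-1/2}(\xi-\eta)\cdot\Psi$, where
$$\Psi=\frac{2\sqrt{rr'}}{r+r'}\,G-\frac{\sqrt{rr'}}{(r+r')^2}\big(G\cdot(\omega+\omega')\big)(r\omega+r'\omega').$$
This is a Schwartz function of $(\log(r/r'),\omega,\omega')\in\mathbb R^{1+2\ell}$. Fourier inversion gives (3.1) with $s=(\tau,u,v)$, $U_s=r^{i\tau}e^{iu\cdot\omega}$ and $V_s=(r')^{-i\tau}e^{iv\cdot\omega'}$. ∎

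For $l\in\mathbb Z^k$, let $P_l$ be the Fourier projection onto
$$R_l=\{\xi:2^{l_j}\le|\xi_j|<2^{l_j+1}\text{ for all }j\}.$$
The next argument follows the paracommutator method of Janson and Peetre [JP].

**Lemma 3.3.** *Under the assumptions of Theorem 3.1, $\|C_b\|_p\lesssim[b]_{0,p}$ for $b\in\mathcal T$.*

*Proof.* Write $b=\sum_{\nu\in\mathbb Z^k}b_\nu$, where $b_\nu=b*\varphi_\nu$ is a smooth product Littlewood–Paley decomposition with frequencies in $2^{\nu_j-1}\le|\xi_j|\le2^{\nu_j+1}$. We have
$$b_\nu=\int\varphi_\nu(-h)\,\delta_hb\,dh,\qquad\sum_\nu2^{\nu\cdot\mathbf d}|\varphi_\nu(h)|\lesssim\prod_j|h_j|^{-2d_j}.$$
Jensen's inequality therefore gives
$$\sum_\nu2^{\nu\cdot\mathbf d}\|b_\nu\|_p^p\lesssim[b]_{0,p}^p.\tag{3.2}$$
Interpolation between the Hilbert–Schmidt norm and the operator norm gives
$$\|P_lM_fP_{l'}\|_p\lesssim\|f\|_p\prod_j2^{d_j\min(l_j,l_j')/p}.\tag{3.3}$$

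For $a,a'\in\mathbb Z^k$, set $B_{\nu,a,a'}=P_{\nu+a}C_{b_\nu}P_{\nu+a'}$ and $c_j=\min(a_j,a_j')$. Up to a constant, the Fourier kernel of $C_{b_\nu}$ is
$$\hat b_\nu(\xi-\eta)\prod_j(\Omega_j(\xi_j)-\Omega_j(\eta_j)).$$
So $B_{\nu,a,a'}=0$ unless, for each $j$, either $|a_j-a'_j|\le1$ or $|\max(a_j,a'_j)|\le2$. Each $c\in\mathbb Z^k$ thus comes from boundedly many relevant pairs $(a,a')$.

If $c_j<0$, we estimate commutation with $T_j$ by $2\|T_j\|$. If $c_j\ge0$, we use (3.1) and the $\mathcal L_p$ form of (2.1). The weights contribute at most $2^{-\nu_j-c_j}$, and by Bernstein's inequality the derivative of $b_\nu$ contributes $O(2^{\nu_j})$. With (3.3), we obtain
$$\|B_{\nu,a,a'}\|_p\lesssim2^{\nu\cdot\mathbf d/p}\|b_\nu\|_p\prod_j2^{c_jd_j/p-\max(c_j,0)}.$$
For fixed $(a,a')$, the operators $B_{\nu,a,a'}$ have mutually orthogonal initial spaces and mutually orthogonal ranges. Hence the $p$-th powers of their norms add. The last product is summable over $c$, because $0<d_j/p<1$. Since $C_b=\sum_{a,a'}\sum_\nu B_{\nu,a,a'}$, the lemma follows from (3.2). ∎

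For $z\in\mathbb R^{\mathbf d}$ and $t\in(0,\infty)^k$, put $t^{\mathbf d}=\prod t_j^{d_j}$ and
$$u_{z,t}=t^{-\mathbf d/2}u\big((\cdot-z)/t\big),\qquad w_t=t^{-\mathbf d}w(\cdot/t),\qquad d\chi=t^{-\mathbf d}\,dz\,\frac{dt}t.$$
Here the $j$-th factor is dilated by $t_j$, and $dt/t=\prod dt_j/t_j$. The next lemma plays the role of the nearly weakly orthonormal sequences of [RS].

**Lemma 3.4.** *For $1<p<\infty$, Schwartz functions $u,v$ and $A\in\mathcal L_p$,*
$$\|\langle Au_{z,t},v_{z,t}\rangle\|_{L_p(\chi)}\lesssim N(u)N(v)\|A\|_p,\qquad N(u)=\sum_l2^{l\cdot\mathbf d/(2p')}\sup_{R_l}|\hat u|.$$

*Proof.* Put $a_l(u)=\sup_{R_l}|\hat u|$. By Plancherel's theorem,
$$\int|\langle f,(P_lu)_{z,t}\rangle|^2\,d\chi\lesssim a_l(u)^2\|f\|_2^2,\qquad\|P_lu\|_2\lesssim2^{l\cdot\mathbf d/2}a_l(u).$$
Consider the map $A\mapsto\langle A(P_lu)_{z,t},(P_{l'}v)_{z,t}\rangle$. The first bound, applied to rank-one operators, shows that it has norm $O(a_l(u)a_{l'}(v))$ from $\mathcal L_1$ to $L_1(\chi)$. By the second, it has norm $O(2^{(l+l')\cdot\mathbf d/2}a_l(u)a_{l'}(v))$ from the bounded operators to $L_\infty(\chi)$. Interpolate and sum over $l,l'$. ∎

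Note that $N$ is a continuous seminorm on the Schwartz space and is multiplicative on tensor products.

**Lemma 3.5.** *For $1<p<\infty$, smooth $b$ and $w\in\mathcal T_0$,*
$$\int\|b*w_t\|_p^p\,t^{-\mathbf d}\frac{dt}t\le C_w\|C_b\|_p^p .$$

*Proof.* We expand the reciprocal of the kernel in a Fourier series, a device due to Janson [Ja]. Fix $j$. Away from the origin, the convolution kernel $K_j$ of $T_j$ is smooth and homogeneous. It is not identically zero there, since $\Omega_j$ is non-constant.

Take an open cube $B'\supset\operatorname{supp}w_j$ and a distant translate $B$ such that $K_j(y-y')\ne0$ on $B\times B'$. Choose $\phi\in C_c^\infty(B)$ with integral one. Expanding on $B\times B'$ and multiplying by cut-offs, we obtain
$$\frac{\phi(y)w_j(y')}{K_j(y-y')}=\sum_i\overline{v_i(y)}\,u_i(y'),\qquad v_i\in C_c^\infty(B),\quad u_i\in C_c^\infty(B').$$
For each continuous seminorm $q$ on the Schwartz space, $\sum_iq(u_i)q(v_i)<\infty$. Multiplying by $K_j(y-y')$ and integrating in either variable gives
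$$\sum_i\Pi_j(u_i,v_i)=w_j\int\phi-\phi\int w_j=w_j .$$

Take the tensor product of these expansions over $j$. The $T_j$ commute with translations and dilations, so (1.3) gives
$$\int b(y)\,w_t(y-z)\,dy=\sum_{\mathbf i}\langle C_b(u_{\mathbf i})_{z,t},(v_{\mathbf i})_{z,t}\rangle,\qquad\sum_{\mathbf i}N(u_{\mathbf i})N(v_{\mathbf i})<\infty.$$
Apply Lemma 3.4, and replace $w$ by its reflection. ∎

*Proof of Theorem 3.1.* The upper bound for $\|C_b\|_p$ follows from Lemmas 3.3 and 2.3. For the lower bound, (2.2) and lower semicontinuity allow us to assume that $b$ is smooth.

First consider one factor $\mathbb R^\ell$. Take a test function $\rho$ with integral one. The functions $w^0=\operatorname{div}(y\rho)$ and $w^i=\partial_i\rho$ have integral zero. For smooth $f$ and $s>0$,
$$f=f*\rho_s+\int_0^sf*w^0_t\,\frac{dt}t,\qquad\delta_h(f*\rho_s)=\sum_{i=1}^\ell\frac{h_i}s\int_0^1(f*w^i_s)(\cdot+\theta h)\,d\theta.$$
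Apply $\delta_h$ to the first identity and average over $|h|/e\le s\le|h|$ against $ds/s$. This gives
$$\delta_hf=\sum_{i=0}^\ell\int_0^{|h|}\varsigma_{i,h,t}*f*w_t^i\,\frac{dt}t,$$
where the measures $\varsigma_{i,h,t}$ are supported in $\{|y|\le|h|\}$ and have total variation at most $e$.

Use this identity in every factor. The integrals converge locally uniformly, because $b*w_t=O(t_1\cdots t_k)$ on compact sets for $w\in\mathcal T_0$. We obtain, with $w$ running over a fixed finite subset of $\mathcal T_0$,
$$\|\delta_hb\|_p\lesssim\sum_w\int_{\{t_j\le|h_j|\ \forall j\}}\|b*w_t\|_p\,\frac{dt}t .$$
Polar coordinates and Hardy's inequality in each variable give
$$[b]_{0,p}^p\lesssim\sum_w\int\|b*w_t\|_p^p\,t^{-\mathbf d}\frac{dt}t.$$
Lemma 3.5 finishes the proof. ∎

## 4. A multi-parameter Cwikel estimate

Here we prove the inequality in Theorem 1.4. Negative powers of $|D_j|$ are first applied to functions whose Fourier transforms are test functions supported away from the subspaces $\xi_j=0$.

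**Theorem 4.1.** *For $2<p<\infty$ and $F\in L_p(\mathbb R^{\mathbf d};\mathcal L_p(H))$, we have $\|M_FJ_p\|_{p,k}\le C_{p,\mathbf d}\|F\|_p$.*

The case $k=1$ is Hundertmark's operator-valued form of Cwikel's theorem [Hu]:
$$\mu(n,M_F|D|^{-\ell/p})^p\le\frac{C_{p,\ell}}{n+1}\int_{\mathbb R^\ell}\|F(x)\|_p^p\,dx,\qquad 2<p<\infty.\tag{4.1}$$
We show that only the first $n+1$ singular values of $F(x)$ are needed on the right.

**Lemma 4.2.** *Let $2<p<\infty$. Let $A$ be a measurable function on $\mathbb R^\ell$ with values in the compact operators on $H$, such that $\int\|A(x)\|_\infty^p\,dx<\infty$. Then*
$$\mu(n,M_A|D|^{-\ell/p})^p\le\frac{C_{p,\ell}}{n+1}\sum_{l=0}^n\int_{\mathbb R^\ell}\mu(l,A(x))^p\,dx .$$

*Proof.* Let $1/q=1/2-1/p$. The Riesz potential $|D|^{-\ell/p}$ maps $L_2$ to $L_q$. Its kernel is positive, so it also maps $L_2(\mathbb R^\ell;H)$ to $L_q(\mathbb R^\ell;H)$. By Hölder's inequality, for any operator-valued function $B$,
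$$\|M_B|D|^{-\ell/p}\|_\infty^p\lesssim\int\|B(x)\|_\infty^p\,dx.\tag{4.2}$$

Fix $n$, write $A(x)=U(x)|A(x)|$, and put
$$A'(x)=U(x)\big(|A(x)|-\mu(n,A(x))\big)_+ .$$
This operator has rank at most $n$ and depends continuously on $A(x)$, so $A'$ is measurable. Moreover,
$$\|A'(x)\|_p^p\le\sum_{l<n}\mu(l,A(x))^p,\qquad\|A(x)-A'(x)\|_\infty^p\le\mu(n,A(x))^p\le\frac1{n+1}\sum_{l\le n}\mu(l,A(x))^p.$$
Apply (4.1) to $A'$ and (4.2) to $A-A'$, and use $\mu(n,S+S')\le\mu(n,S)+\|S'\|_\infty$. ∎

*Proof of Theorem 4.1.* We use induction on $k$, starting from (4.1). By density, we may take $F$ to be a finite sum of elements of $\mathcal T$ times finite-rank operators.

Let $J_p'$ be the product of the first $k-1$ factors of $J_p$. Put $A(x_k)=M_{F(\cdot,x_k)}J_p'$, which acts on $H$-valued functions of $x_1,\dots,x_{k-1}$. Then $M_FJ_p=M_A|D_k|^{-d_k/p}$. By the induction hypothesis,
$$\int\mu(l,A(x_k))^p\,dx_k\lesssim\psi_{k-1}(l)\|F\|_p^p.$$
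Since $(n+1)^{-1}\sum_{l\le n}\psi_{k-1}(l)\lesssim\psi_k(n)$, Lemma 4.2 completes the induction. ∎

The following symmetric form is the one we need. It includes $d=2$.

**Corollary 4.3.** *Let $d\ge2$, $X=(\mathbb R^d)^m$ and $J=\prod_{j\le m}|D_j|^{-1/2}$. Then $\|JM_GJ\|_{d,m}\lesssim\|G\|_{L_d(X;\mathcal L_d)}$.*

*Proof.* By polar decomposition, $G=G_1^*G_2$ with $\|G_1\|_{2d}^2=\|G_2\|_{2d}^2=\|G\|_d$. Then $JM_GJ=(M_{G_1}J)^*(M_{G_2}J)$. Theorem 4.1 on $X$, with $p=2d$, gives $\mu(2n,JM_GJ)\lesssim\psi_m(n)^{1/d}\|G\|_d$. ∎

## 5. Spectral asymptotics for finite sums of tensor products

Fix $2\le p<\infty$. Let $f$ on $\mathbb R^\ell$ and $g$ on $\mathbb S^{\ell-1}$ be bounded and Riemann integrable, with $f$ compactly supported. Call such a pair *admissible*, and set
$$A(f,g)=M_f\,g(D/|D|)\,\langle D\rangle^{-\ell/p},\qquad\kappa_\ell=\frac1{\ell(2\pi)^\ell}.$$
The aim of this section is the following result.

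**Theorem 5.1.** *Let $(f_{ij},g_{ij})$ be admissible pairs in dimension $d_j$, and let $E_i\in\mathcal L_p(H)$. For the finite sums*
$$S=\sum_iA(f_{i1},g_{i1})\otimes\dots\otimes A(f_{ik},g_{ik})\otimes E_i,\qquad\sigma(x,\omega)=\sum_iE_i\prod_jf_{ij}(x_j)g_{ij}(\omega_j),$$
*we have*
$$\mathfrak c_k(S)=\frac{\kappa_{d_1}\cdots\kappa_{d_k}}{(k-1)!}\iint\|\sigma(x,\omega)\|_p^p\,d\omega\,dx.$$

We use the Birman–Solomyak theorem [BS1] only in its smooth scalar form. For $f\in C_c^\infty(\mathbb R^\ell)$ and $g\in C^\infty(\mathbb S^{\ell-1})$, it states that
$$\mathfrak c_1(A(f,g))=\kappa_\ell\|f\|_p^p\|g\|_p^p.\tag{5.1}$$
For operators on one factor, write $A\equiv B$ if $\overline{\mathfrak c}_1(A-B)=0$. This holds whenever $A-B\in\mathcal L_p$.

**Lemma 5.2.** *Let $f\in C_c^\infty(\mathbb R^\ell)$ and $g\in C^\infty(\mathbb S^{\ell-1})$.*

1. *$[M_f,\,g(D/|D|)\langle D\rangle^{-\ell/p}]\equiv0$.*
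2. *If $p=\ell$ and $\Omega$ is as in Lemma 3.2, then $[\Omega(D),M_f]\equiv-i\sum_aA(\partial_af,\partial_a\Omega)$.*
3. *If $p>2$, then $M_f|D|^{-\ell/p}\equiv A(f,1)$.*

*Proof.* Suppose a kernel has the form $\theta(\xi,\eta)\phi(\xi-\eta)G(\eta)$, with $|\theta|\le1$ and $\phi$ bounded and rapidly decreasing. It defines a Hilbert–Schmidt operator if $G\in L_2$ and a bounded operator if $G\in L_\infty$. By interpolation, the operator belongs to $\mathcal L_p$ if $G\in L_2+L_p$.

We apply this to the Fourier kernels of the three differences. In the first two cases, use Taylor's formula when $|\eta|\ge1$ and $|\xi-\eta|\le|\eta|/2$, and use $\langle\eta\rangle\lesssim\langle\xi-\eta\rangle$ otherwise. This gives $G=\langle\eta\rangle^{-\ell/p-1}$ and $G=\langle\eta\rangle^{-2}$, respectively. In the third case, $G=|\eta|^{-\ell/p}-\langle\eta\rangle^{-\ell/p}\in L_2+L_p$. ∎

**Lemma 5.3.** *Formula (5.1) and Lemma 5.2(1) hold for all admissible pairs.*

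*Proof.* If $\tilde f\ge|f|$ and $\tilde g\ge|g|$ are smooth and admissible, then $A(f,g)$ is obtained by multiplying $A(\tilde f,\tilde g)$ on both sides by contractions. By Riemann integrability, we can choose the majorants with $L_p$-norms arbitrarily close to those of $f$ and $g$. Thus
$$\overline{\mathfrak c}_1(A(f,g))\le\kappa_\ell\|f\|_p^p\|g\|_p^p.$$
Now approximate $f$ and $g$ in $L_p$ by smooth admissible functions, and apply Lemma 2.1. The same approximation treats the commutator, which equals $A(f,g)-A(\bar f,\bar g)^*$. ∎

The reduction to orthogonal pieces below goes back to Birman and Solomyak. One-parameter versions for quantized derivatives appear in [FSZ, SXZ, Ti].

*Proof of Theorem 5.1.* By Lemmas 2.1, 2.2 and 5.3, we may approximate the $f_{ij}$ and $g_{ij}$ in $L_p$ by step functions. In each factor we use one finite family of disjoint cubes and one finite partition of the sphere into Jordan measurable cells. Then
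$$S=\sum_{Q,\Gamma}S_{Q,\Gamma},\qquad S_{Q,\Gamma}=A(1_{Q_1},1_{\Gamma_1})\otimes\dots\otimes A(1_{Q_k},1_{\Gamma_k})\otimes\sigma_{Q,\Gamma}.$$
Here $Q=\prod Q_j$, $\Gamma=\prod\Gamma_j$, and $\sigma_{Q,\Gamma}$ is the value of $\sigma$ on $Q\times\Gamma$. By Lemmas 2.2 and 5.3,
$$\mathfrak c_k(S_{Q,\Gamma})=\frac{\kappa_{d_1}\cdots\kappa_{d_k}}{(k-1)!}\,|Q|\,|\Gamma|\,\|\sigma_{Q,\Gamma}\|_p^p.\tag{5.2}$$

The commutator assertion of Lemma 5.3 gives
$$1_{\Gamma_j}(D/|D|)\,A(1_{Q_j},1_{\Gamma_j})\equiv A(1_{Q_j},1_{\Gamma_j})\equiv A(1_{Q_j},1_{\Gamma_j})\,1_{Q_j}.$$
Put $\pi_\Gamma=\prod_j1_{\Gamma_j}(D_j/|D_j|)$. By Lemma 2.2, the operator $S_{Q,\Gamma}$ differs from each of $\pi_\Gamma S_{Q,\Gamma}\pi_\Gamma$ and $1_QS_{Q,\Gamma}1_Q$ by an operator with $\overline{\mathfrak c}_k=0$.

Let $S_Q=\sum_\Gamma S_{Q,\Gamma}$. The projections $\pi_\Gamma$ are mutually orthogonal, so Lemma 2.1 gives $\mathfrak c_k(S_Q)=\sum_\Gamma\mathfrak c_k(S_{Q,\Gamma})$. The projections $1_Q$ are also mutually orthogonal, so $\mathfrak c_k(S)=\sum_Q\mathfrak c_k(S_Q)$. Summing (5.2) proves the theorem. ∎

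## 6. Spectral asymptotics in the general case

### 6.1. The upper bound and the limit in Theorem 1.1

Take $p=d$. For smooth $b$, put $G_\alpha(x)=C^Y_{\partial_\alpha b(x,\cdot)}$. Since $d\ge2$ and $d>d_j$ for $j>m$, Theorem 3.1 applies on $Y$. With Fubini's theorem, it gives
$$\sum_\alpha\int_X\|G_\alpha(x)\|_d^d\,dx\asymp[b]_{m,d}^d.\tag{6.1}$$
For $m=k$ this is the definition of the seminorm. By (6.1) and Lemma 2.3, $\sigma_b$ is defined by continuity whenever $[b]_{m,d}<\infty$.

For the upper bound in (1.5), we may assume that the $\Omega_j$ are scalar. Let $b\in\mathcal T$. Apply (3.1) in each of the first $m$ factors and compare Fourier kernels. We obtain
$$C_b=\sum_\alpha\int U_s\,JM_{G_\alpha}J\,V_s\,d\varsigma_\alpha(s),$$
where the $\varsigma_\alpha$ are finite measures and $U_s,V_s$ are unitary Fourier multipliers on $X$, all independent of $b$. By (2.1), Corollary 4.3 and (6.1),
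$$\|C_b\|_{d,m}\lesssim[b]_{m,d}.\tag{6.2}$$
Lemma 2.3 extends (6.2) to all distributions.

We prove (1.6) together with a localized version. Let $Q=Q'\times Q''\subset X\times Y$ be either an open cube centred at the origin or the whole space. We claim that, if $[b]_{m,d}<\infty$, then
$$\mathfrak c_m(1_QC_b1_Q)=\frac{\kappa_d^m}{(m-1)!}\int_{Q'}\int_\Sigma\|1_{Q''}\sigma_b(x,\omega)1_{Q''}\|_d^d\,d\omega\,dx.\tag{6.3}$$

Suppose first that $b\in\mathcal T$. Then $C_b$ is a finite sum of operators
$$[T_1,M_{f_1}]\otimes\dots\otimes[T_m,M_{f_m}]\otimes C^Y_\beta,$$
and $C^Y_\beta\in\mathcal L_d$ by Theorem 3.1. Lemmas 5.2(2) and 5.3 give, entrywise,
$$1_{Q_j}[T_j,M_{f_j}]1_{Q_j}\equiv-i\sum_aA(1_{Q_j}\partial_af_j,\partial_a\Omega_j).$$
By Lemma 2.2, making these substitutions changes $1_QC_b1_Q$ by an operator with $\overline{\mathfrak c}_m=0$. After moving the matrix units into the last tensor factor, we obtain an operator of the form in Theorem 5.1, on $X$. Its symbol is $(-i)^m1_{Q'}(x)\,1_{Q''}\sigma_b1_{Q''}$. This proves (6.3) for $b\in\mathcal T$.

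For general $b$, take $b_i$ from Lemma 2.3. By (6.2), $\overline{\mathfrak c}_m(1_Q(C_b-C_{b_i})1_Q)\to0$. Also $\sigma_{b_i}\to\sigma_b$ in $L_d(X\times\Sigma;\mathcal L_d)$. Lemma 2.1 now gives (6.3), and hence (1.6).

### 6.2. Proof of Theorem 1.4

The inequality is Theorem 4.1. By that inequality and Lemma 2.1, it suffices to compute the limit when $F$ is a finite sum of terms $f_1\otimes\dots\otimes f_k\otimes E$, with $f_j\in C_c^\infty$ and $E$ of finite rank.

By Lemmas 5.2(3) and 2.2, we may replace each $M_{f_j}|D_j|^{-d_j/p}$ by $A(f_j,1)$. Theorem 5.1 then applies with $\sigma(x,\omega)=F(x)$. Since $\kappa_\ell|\mathbb S^{\ell-1}|=v_\ell/(2\pi)^\ell$, the constant is $c_{\mathbf d}$. ∎

### 6.3. Equivalence of seminorms and necessity

It remains to recover $[b]_{m,d}$ from the operator. Non-constancy of the $\Omega_j$ is enough for this.

**Lemma 6.1.** *For arbitrary operators $E_\alpha\in\mathcal L_d$,*
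$$\int_\Sigma\Big\|\sum_\alpha\partial_{\alpha_1}\Omega_1(\omega_1)\otimes\dots\otimes\partial_{\alpha_m}\Omega_m(\omega_m)\otimes E_\alpha\Big\|_d^d\,d\omega\asymp\sum_\alpha\|E_\alpha\|_d^d .$$

*Proof.* Only the lower bound needs proof. Passing to a non-constant entry of each $\Omega_j$, we may assume that these functions are scalar.

We claim that $\partial_1\Omega_j,\dots,\partial_d\Omega_j$ are linearly independent over $\mathbb C$. Suppose $v\cdot\nabla\Omega_j=0$ with $0\ne v\in\mathbb C^d$. If $\operatorname{Re}v$ and $\operatorname{Im}v$ are independent, consider any plane parallel to their span. In a suitable linear coordinate on this plane, $\Omega_j$ is bounded and holomorphic off at most one point. It is therefore constant on the plane.

So in every case there is a real $e\ne0$ with $e\cdot\nabla\Omega_j=0$. For $\xi\notin\mathbb Re$ we get $\Omega_j(\xi)=\Omega_j(e+\xi/t)\to\Omega_j(e)$ as $t\to\infty$. Since $d\ge2$, this makes $\Omega_j$ constant, a contradiction.

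The functions $\prod_j\partial_{\alpha_j}\Omega_j(\omega_j)$ are therefore linearly independent on $\Sigma$, and they have a biorthogonal system of bounded functions. Integrating the sum against this system recovers each $E_\alpha$. Hölder's inequality gives the lower bound. ∎

*End of the proof of Theorem 1.1.* By Lemma 6.1, (6.1) and density, the limit in (1.6) is comparable to $[b]_{m,d}^d$ whenever this seminorm is finite.

Now assume only that $\|C_b\|_{d,m}<\infty$. By (2.2) and lower semicontinuity, it suffices to prove $[b]_{m,d}\lesssim\|C_b\|_{d,m}$ for smooth $b$.

Given a cube $Q=Q'\times Q''$ as above, choose $\zeta\in C_c^\infty(\mathbb R^{\mathbf d})$ equal to one on $Q$. The function $\Pi_j(u,v)$ is supported in $\operatorname{supp}u\cup\operatorname{supp}v$, so (1.3) shows that
$$1_QC_b1_Q=1_QC_{\zeta b}1_Q .$$
For the same reason, if $x\in Q'$, the compression $1_{Q''}G_\alpha(x)1_{Q''}$ is unchanged when $b$ is replaced by $\zeta b$. Since $[\zeta b]_{m,d}<\infty$, we may apply (6.3) to $\zeta b$. Together with Lemma 6.1, this gives
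$$\sum_\alpha\int_{Q'}\|1_{Q''}G_\alpha(x)1_{Q''}\|_d^d\,dx\lesssim\mathfrak c_m(1_QC_b1_Q)\le\|C_b\|_{d,m}^d,$$
with a constant independent of $Q$.

Let $Q$ increase to $\mathbb R^{\mathbf d}$. The norms of the compressions increase to $\|G_\alpha(x)\|_d$, finite or not. By monotone convergence and (6.1), $[b]_{m,d}\lesssim\|C_b\|_{d,m}$. ∎

*Proof of Corollary 1.2.* The hypothesis implies that $\|C_b\|_{d,m}<\infty$ and that the limit in (1.6) is zero. Hence $[b]_{m,d}=0$, and $C_b=0$ by (1.5). ∎

## References

[Ba] U. Battisti, *Weyl asymptotics of bisingular operators and Dirichlet divisor problem*, Math. Z. 272 (2012).

[BS1] M. Sh. Birman and M. Z. Solomyak, *Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols*, Vestnik Leningrad. Univ. 13 (1977).

[BS2] M. Sh. Birman and M. Z. Solomyak, *Spectral Theory of Self-Adjoint Operators in Hilbert Space*, Reidel, 1987.

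[CST] A. Connes, D. Sullivan and N. Teleman, *Quasiconformal mappings, operators on Hilbert space, and local formulae for characteristic classes*, Topology 33 (1994).

[Cw] M. Cwikel, *Weak type estimates for singular values and the number of bound states of Schrödinger operators*, Ann. of Math. 106 (1977).

[FLMSZ] Z. Fan, J. Li, E. McDonald, F. Sukochev and D. Zanin, *Endpoint weak Schatten class estimates and trace formula for commutators of Riesz transforms with multipliers on Heisenberg groups*, arXiv:2201.12350.

[FS] S. Ferguson and C. Sadosky, *Characterizations of bounded mean oscillation on the polydisk in terms of Hankel operators and Carleson measures*, J. Anal. Math. 81 (2000).

[FSZ] R. L. Frank, F. Sukochev and D. Zanin, *Asymptotics of singular values for quantum derivatives*, Trans. Amer. Math. Soc. 376 (2023).

[Hu] D. Hundertmark, *On the number of bound states for Schrödinger operators with operator-valued potentials*, Ark. Mat. 40 (2002).

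[Hy] T. Hytönen, *Rough spectral asymptotics for commutators of general singular integrals*, arXiv:2609.30961.

[Ja] S. Janson, *Mean oscillation and commutators of singular integral operators*, Ark. Mat. 16 (1978).

[JP] S. Janson and J. Peetre, *Paracommutators—boundedness and Schatten–von Neumann properties*, Trans. Amer. Math. Soc. 305 (1988).

[JW] S. Janson and T. Wolff, *Schatten classes and commutators of singular integral operators*, Ark. Mat. 20 (1982).

[KNN] A. Karol', A. Nazarov and Ya. Nikitin, *Small ball probabilities for Gaussian random fields and tensor products of compact operators*, Trans. Amer. Math. Soc. 360 (2008).

[LaW] A. Laptev and T. Weidl, *Sharp Lieb–Thirring inequalities in high dimensions*, Acta Math. 184 (2000).

[LiW] C. Li and K. Wang, *Besov spaces and product BMO over polydisc*, arXiv:2610.10884.

[LLW] M. Lacey, J. Li and B. Wick, *Schatten class estimates for paraproducts in multi-parameter setting and applications*, arXiv:2303.15657.

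[LMSZ] S. Lord, E. McDonald, F. Sukochev and D. Zanin, *Quantum differentiability of essentially bounded functions on Euclidean space*, J. Funct. Anal. 273 (2017).

[LPPW] M. Lacey, S. Petermichl, J. Pipher and B. Wick, *Multiparameter Riesz commutators*, Amer. J. Math. 131 (2009).

[MSX] E. McDonald, F. Sukochev and X. Xiong, *Quantum differentiability on noncommutative Euclidean spaces*, Comm. Math. Phys. 379 (2020).

[PS] S. Pott and M. Smith, *Paraproducts and Hankel operators of Schatten class via $p$-John–Nirenberg theorem*, J. Funct. Anal. 217 (2004).

[PT] R. Ponge and Y. Tian, *Nonclassical Weyl laws and Connes' integration for weak Lorentz ideals, I*, arXiv:2605.25591.

[RS] R. Rochberg and S. Semmes, *Nearly weakly orthonormal sequences, singular value estimates, and Calderón–Zygmund operators*, J. Funct. Anal. 86 (1989).

[SXZ] F. Sukochev, X. Xiong and D. Zanin, *Asymptotics of singular values for quantised derivatives on noncommutative tori*, J. Funct. Anal. 285 (2023).

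[Ti] Y. Tian, *Spectral asymptotics for quantized derivatives on quantum Euclidean spaces*, arXiv preprint, 2025.
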